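\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\restr}{\mathord{\upharpoonright}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cdimp}{\mathrm{cdim}_{\mathrm{P}}}
\newcommand{\Kpoly}{\mathcal{K}_{\mathrm{poly}}}
\newcommand{\Kstrpoly}{\mathcal{K}^{\mathrm{str}}_{\mathrm{poly}}}

\title{One-Way Functions and Dimension Gaps: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Nandakumar, Pulari, Akhil S and
Sarma. The theorem says that one-way functions yield a samplable distribution on
infinite sequences that separates polynomial-time dimension from polynomial-time
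Kolmogorov complexity rate, and that any such distribution yields
infinitely-often one-way functions. We build the distribution by adding
overlapping pseudorandom strings modulo $2$. Almost all of any prefix is then
masked by a single output of the generator, and the separation follows by
counting the strings on which a gale has capital at least $1$. For the converse,
a direct hashing argument replaces the appeal to universal extrapolation.

The same proof gives, from one-way functions, sequences of complexity rate $0$
and dimension $1$. In a final section we strengthen the converse to obtain
ordinary one-way functions, which turns the theorem into an equivalence.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context and Motivation}

\textbf{One-way functions} make it possible to generate strings that have short
descriptions and yet look random to every efficient observer. This bears on two
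ways of measuring the information density of an infinite sequence $X$. The rate
$\Kpoly(X)$ measures how briefly its prefixes can be described to an efficient
decoder. Lutz's dimension $\cdimp(X)$ \cite{Lutz} measures how well an efficient
gambler can bet on its bits. Hitchcock and Vinodchandran \cite{HV} proved that
$\Kpoly(X)\le\cdimp(X)$ and asked whether the two always agree (see also
\cite{Stull}).

Nandakumar, Pulari, Akhil S and Sarma \cite{NPSS} showed that they do not if
one-way functions exist, and proved a converse for gaps that occur almost surely
under a samplable distribution. Our aim is a simpler proof of their main theorem.
All comparisons and numbered references to \cite{NPSS} concern its arXiv version.

\subsection{Technical Background}
\label{sec:background}

\subsubsection*{Gales, dimension and complexity rates}

Let $\Sigma=\{0,1\}$, and let $X\restr n$ be the prefix of $X$ of length $n$. An
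\textbf{$s$-supergale} is a map $d:\Sigma^*\to[0,\infty)$ with
$d(w0)+d(w1)\le 2^s d(w)$ for all $w$. It is an \textbf{$s$-gale} if equality
always holds. Its success set $S^\infty(d)$ consists of the $X\in\Sigma^\infty$
for which $d(X\restr n)$ is unbounded. The dimension $\cdimp(X)$ is the infimum
of the $s$ such that $X\in S^\infty(d)$ for some rational-valued $s$-gale $d$
computable exactly in polynomial time. With $K_t$ denoting Kolmogorov complexity
under the time bound $t$, and $t$ ranging over polynomials,
\[
 \Kpoly(X)=\inf_t\liminf_{n\to\infty}\frac{K_t(X\restr n)}{n},\qquad
 \Kstrpoly(X)=\inf_t\limsup_{n\to\infty}\frac{K_t(X\restr n)}{n}.
\]

\subsubsection*{Samplable distributions and approximable supergales}

For a probability measure $\nu$ on $\Sigma^\infty$, let $\nu_n$ be the law of
$X\restr n$, and write $\nu(w)=\nu_{|w|}(w)$. We call $\nu$
\textbf{polynomial-time samplable} if the output of some probabilistic
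polynomial-time (PPT) machine on $1^n$ has law $\nu_n$, for every $n$.

\begin{definition}[{\cite[Definition 2]{NPSS}}]
\label{def:approx}
A rational-valued supergale $d$ is \emph{polynomial-time $\nu$-approximable} if
for each $k$ there are a PPT machine $M$ and a constant $c\in(0,1)$ with the
following properties. Say that a run of $M$ on $w$ \emph{errs} if its output lies
outside $[c\,d(w),d(w)]$.
\begin{enumerate}
\item $M$ never errs on a string $w$ with $\nu(w)=0$.
\item For each $n\ge1$, $M$ errs on $w\sim\nu_n$ with probability at most
$n^{-k}$.
\end{enumerate}
\end{definition}

As in the proof of the converse in \cite{NPSS}, the polynomial bounding the
running time of $M$ may depend on $k$. The definition there can also be read as
asking for one polynomial for all $k$. Our proof of the forward direction covers
both readings, and Section~\ref{sec:equivalence} proves the converse under the
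stricter reading as well.

\subsection{Our Results}

\subsubsection{The main theorem}

\begin{theorem}[{\cite[Theorem 5]{NPSS}}]
\label{thm:main}
Let $0<s<1/2$. If one-way functions exist, then some polynomial-time samplable
distribution $\nu$ on $\Sigma^\infty$ has these two properties:
\begin{enumerate}
\item On input $1^n$, its sampler reads at most $sn$ random bits.
\item $\nu(S^\infty(d))=0$ whenever $s'\in(s,1/2)$ and $d$ is a polynomial-time
$\nu$-approximable $s'$-supergale.
\end{enumerate}
Conversely, if such a distribution exists, then so do infinitely-often one-way
functions.
\end{theorem}

For $0<s<\hat s\le1$, say that a polynomial-time samplable $\nu$ has an
\textbf{$(s,\hat s)$-gap} if properties 1 and 2 hold with $\hat s$ in place of
$1/2$. Theorem~\ref{thm:main} is immediate from the next two lemmas.

\begin{lemma}
\label{lem:forward}
If one-way functions exist, then for each $s\in(0,1)$ there is a distribution
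with an $(s,1)$-gap whose sampler reads at most $s\sqrt n$ random bits on input
$1^n$.
\end{lemma}

\begin{lemma}
\label{lem:converse}
If a distribution has an $(s,\hat s)$-gap for some $0<s<\hat s\le 1$, then
infinitely-often one-way functions exist.
\end{lemma}

\subsubsection{Further results}

Lemma~\ref{lem:forward} gives sequences with $\Kstrpoly(X)=0$ and $\cdimp(X)=1$
(Corollary~\ref{cor:gap}), where \cite{NPSS} obtains a difference of
$1-\epsilon$ by a separate argument. We also show that distributions with a gap
exist if and only if one-way functions do (Theorem~\ref{thm:equivalence}). This
equivalence is discussed and left open in \cite[Section 10]{NPSS}.

\subsection{Techniques}

\textbf{Proof of Lemma~\ref{lem:forward}.} The sequences in \cite{NPSS} are
concatenations of pseudorandom blocks of doubling length. A block makes up at
most half of a prefix, so the gale's winnings must first be traced to one block.
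That proof converts the gale to a martingale, proves a lemma on growth within
blocks, tests the ratio of two approximate capitals, and analyses the test with
Kolmogorov's inequality. The threshold $1/2$ comes from the growth lemma.

We let the blocks overlap and add them modulo $2$. For every $n$, one block then
masks all but $O(n^{2/3})$ of the first $n$ positions, and none of those four
steps is needed. The distinguisher asks only whether the capital is at least $1$.
Few strings pass this test, and a prefix masked by a truly random block is
unlikely to be one of them.

\medskip\noindent
\textbf{Proof of Lemma~\ref{lem:converse}.} As in \cite{NPSS}, we bet with the
gale $2^{s'|w|}\nu(w)$. There it is approximated by combining a theorem of
Ilango, Ren and Santhanam \cite{IRS} with an additional inverter that certifies
membership in the support. We estimate $\nu(w)$ from how often one inverter finds
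a seed for $w$ with a prescribed hash value. This estimate vanishes outside the
support automatically, and we give its analysis in full.

\subsection{Related Work}

The closest work is \cite{NPSS}. From it we keep the independent seeds of
doubling length, the use of the Borel--Cantelli lemma, the observation that the
errors of $M$ lie in a small support, the gale in the converse, and the checking
of preimages. We know of no other proof of Theorem~\ref{thm:main}. The separation
is applied in \cite{HSS,NST}.

Regan, Sivakumar and Cai \cite{RSC} earlier turned martingales into tests against
pseudorandom generators. It is folklore that a sum of independent strings is
pseudorandom once one summand is; our contribution is to arrange the summands so
that this serves every prefix length. Lemma~\ref{lem:estimate} is a version of a
known result \cite{IRS}. Its method is Stockmeyer's approximate counting
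\cite{Sto} with an inverter in place of the oracle, as in Impagliazzo and Luby
\cite{ILuby} and Impagliazzo and Levin \cite{ILevin}.
Section~\ref{sec:equivalence} uses Hitchcock's view of dimension as logarithmic
loss \cite{Hit}. For distributions on finite strings, Mazor, Morgan and Pass
\cite{MMP} relate gaps between prediction and compression to one-way functions.

\subsection{Open Problems}

Both of our converses need a samplable distribution, and both produce supergales
that are approximated using randomness. We do not know whether a single sequence
with $\Kpoly(X)<\cdimp(X)$ already implies that one-way functions exist.

\section{Preliminaries}

\subsection{Notation}

The empty string is $\lambda$, logarithms are to base $2$, and $U_n$ is uniform
on $\Sigma^n$. By induction on $n$, every $s'$-supergale satisfies
\begin{equation}
\label{eq:sum}
 \sum_{w\in\Sigma^n}d(w)\le 2^{s'n}d(\lambda).
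\end{equation}
If the sampler for $\nu$ reads at most $sn$ random bits on input $1^n$, then
\begin{equation}
\label{eq:support}
 |\supp(\nu_n)|\le 2^{sn}\qquad\text{and}\qquad
 \nu(w)\ge 2^{-sn}\ \text{ for all } w\in\supp(\nu_n).
\end{equation}

\subsection{One-way functions and pseudorandom generators}

A polynomial-time function $f$ is \emph{one-way} if, for every PPT algorithm and
every $k$, the algorithm finds a preimage of $f(U_n)$, given also $1^n$, with
probability at most $n^{-k}$ for all large $n$. It is \emph{infinitely-often
one-way} if the same holds with ``infinitely many $n$'' in place of ``all large
$n$''. We quote two textbook results. The proof in \cite{NPSS} also relies on
both.

\begin{fact}[Pseudorandom generators; \cite{HILL}, {\cite[Section 3.3]{Gol}}]
\label{fact:prg}
If one-way functions exist, there is a polynomial-time function $G$ with
$|G(r)|=|r|^3$ such that every PPT algorithm $D$ satisfies, for all large $\ell$,
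\[
 \bigl|\Pr[D(G(U_\ell))=1]-\Pr[D(U_{\ell^3})=1]\bigr|\le 1/\ell .
\]
\end{fact}

\begin{fact}[Weak one-way functions give strong ones; \cite{Yao},
{\cite[Sections 2.2--2.3]{Gol}}]
\label{fact:yao}
Let $F_m:\Sigma^{u(m)}\to\Sigma^*$, where $u(m)$ and $F_m$ are uniformly
computable in time polynomial in $m$, and let $k\ge1$. If infinitely-often
one-way functions do not exist, then some PPT algorithm, given $1^m$ and
$F_m(U_{u(m)})$, finds a preimage with probability at least $1-m^{-k}$ for all
large $m$. If one-way functions do not exist, the same holds for infinitely many
$m$.
\end{fact}

We use Fact~\ref{fact:yao} when $F_m$ is a \emph{product}, that is, it applies
polynomially many functions to independent inputs. An inverter for the product
inverts each factor with no greater failure probability, since the outputs of the
other factors can be sampled.

\section{A distribution on infinite sequences using PRGs}
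\label{sec:construction}

Let $G$ be as in Fact~\ref{fact:prg}, let $s\in(0,1)$, and fix an integer
$a\ge 2/s$. For each $\ell\in\{1,2,4,8,\dots\}$ choose an independent uniform
seed $r_\ell\in\Sigma^\ell$. Let $\nu$ be the law of the bitwise sum modulo $2$
\begin{equation}
\label{eq:X}
 X=\bigoplus_{\ell=1,2,4,\dots} 0^{(a\ell)^2}\,G(r_\ell)\,0^\infty .
\end{equation}
Only the summands with $\ell<\sqrt n/a$ affect $X\restr n$, and their seeds have
total length less than $2\sqrt n/a\le s\sqrt n$. So $X$ is well defined, and
$\nu$ is samplable in polynomial time from at most $s\sqrt n\le sn$ random bits.

\section{Dimension gaps from one-way functions}

\begin{proof}[Proof of Lemma~\ref{lem:forward}]
Take $\nu$ from Section~\ref{sec:construction}. Let $s'\in(s,1)$, let $d$ be a
polynomial-time $\nu$-approximable $s'$-supergale, and take $M$ and $c$ from
Definition~\ref{def:approx} with $k=2$. The intervals
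$J_\ell=\{n:\ell^3/8<n\le\ell^3\}$, for $\ell=1,2,4,\dots$, partition the
positive integers.

\medskip\noindent
\textbf{The distinguisher.} On input $z\in\Sigma^{\ell^3}$, the PPT algorithm $D$
computes the first $\ell^3$ bits $y$ of the sum \eqref{eq:X}, using $z$ in place
of $G(r_\ell)$ and drawing the other seeds itself. It accepts if
$M(y\restr n)\ge1$ for some $n\in J_\ell$.

\medskip\noindent
\textbf{Uniform inputs.} Since $M$ never errs outside the support, an output
$M(w)\ge1$ with $|w|=n$ is possible only for $w$ in
\[
 B_n=\supp(\nu_n)\cup\{w\in\Sigma^n:d(w)\ge1\}.
\]
By \eqref{eq:sum} and \eqref{eq:support}, $|B_n|=O(2^{s'n})$. If $z$ is uniform,
the bits of $y$ after position $(a\ell)^2$ are uniform and independent. Thus
$y\restr n$ takes any given value with probability at most $2^{(a\ell)^2-n}$, and
for all large $\ell$,
\[
 \Pr[D(U_{\ell^3})=1]\le\sum_{n\in J_\ell}|B_n|\,2^{(a\ell)^2-n}
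 =O\bigl(\ell^3\,2^{(a\ell)^2-(1-s')\ell^3/8}\bigr)\le\frac1\ell .
\]

\medskip\noindent
\textbf{Pseudorandom inputs.} By Fact~\ref{fact:prg}, $D$ therefore accepts
$z=G(U_\ell)$ with probability at most $2/\ell$ for all large $\ell$. For this
input $y$ has law $\nu_{\ell^3}$. If $d(y\restr n)\ge1/c$ for some $n\in J_\ell$,
then either $D$ accepts or $M$ errs on $y\restr n$. Hence
\[
 \nu\{X: d(X\restr n)\ge 1/c\text{ for some }n\in J_\ell\}
 \le\frac2\ell+\sum_{n\in J_\ell}\frac1{n^2}.
\]
The right side is summable over $\ell=1,2,4,\dots$. By the Borel--Cantelli lemma,
$\nu$-almost every $X$ has $d(X\restr n)<1/c$ for all large $n$. So
$\nu(S^\infty(d))=0$.
\end{proof}

\section{Infinitely-often one-way functions from dimension gaps}
\label{sec:converse}

Let $\nu$ be samplable in polynomial time from at most $n$ random bits. Padding
the seed with unused bits, we regard the sampler as a map
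$S_n:\Sigma^n\to\Sigma^n$. For $1\le i\le 2n$ define
\[
 f_{n,i}(r,A)=(S_n(r),A,Ar),\qquad
 r\in\mathbb{F}_2^n,\quad A\in\mathbb{F}_2^{i\times n}.
\]
For a PPT algorithm $I$, let $\delta_n(I)$ be the sum over $i$ of the probability
that $I$ fails to invert $f_{n,i}$ on the image of a uniform input.

\begin{lemma}
\label{lem:estimate}
For every PPT algorithm $I$ and rational $\epsilon\in(0,1)$ there is a PPT
algorithm $E$ with nonnegative rational outputs such that:
\begin{enumerate}
\item[(i)] $E(w)=0$ whenever $\nu(w)=0$;
\item[(ii)] $\Pr[E(w)>\nu(w)]\le2^{-n}$ for every $w\in\Sigma^n$;
\item[(iii)] $\Pr_{w\sim\nu_n}[E(w)<(1-\epsilon)\nu(w)]\le
2^{-n}+O(\delta_n(I))$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta=\epsilon/6$ and fix $w\in\Sigma^n$. For uniform
$A\in\mathbb{F}_2^{i\times n}$ and $y\in\mathbb{F}_2^i$, let $q_i$ be the
probability that $(w,A,y)$ has a preimage under $f_{n,i}$, and let $p_i\le q_i$
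be the probability that $I$ finds one. There are $2^n\nu(w)$ seeds $r$ with
$S_n(r)=w$. Each satisfies $Ar=y$ with probability $2^{-i}$, and any two do so
together with probability $2^{-2i}$. With $x_i=2^{n-i}\nu(w)$,
inclusion--exclusion gives
\[
 x_i-x_i^2/2\le q_i\le x_i .
\]

For each $i$, the algorithm $E$ runs this experiment $O(n/\eta^4)$ times, checks
the answers of $I$, and records the fraction $\hat p_i$ of successes. It outputs
\[
 E(w)=\max\Bigl\{0,\ \max_{1\le i\le 2n}2^{i-n}(\hat p_i-\eta^2)\Bigr\}.
\]
If $\nu(w)=0$, no trial succeeds, which gives (i). By Hoeffding's inequality, with
probability at least $1-2^{-n}$ we have $|\hat p_i-p_i|\le\eta^2$ for all $i$.
Call such a run \emph{accurate}. In an accurate run
$\hat p_i-\eta^2\le x_i$ for all $i$, which gives (ii).

For (iii), let $2^{-n}\le\eta$. Each $w\in\supp(\nu_n)$ then has a unique
$i=i(w)\in[1,2n]$ with $\eta/2<x_i\le\eta$. Put $e(w)=q_i-p_i$ for this $i$. Draw
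$w\sim\nu_n$, and then uniform $A$ and $y$ with $i(w)$ rows. A triple $(w,A,y)$
is drawn with probability $\nu(w)2^{-in}2^{-i}\le2^{-n}2^{-in}$. If the triple
has a preimage, then $f_{n,i}$ outputs it with probability at least
$2^{-n}2^{-in}$. Weighting these triples by the probability that $I$ fails on
them and summing, we get $\Ex_{w\sim\nu_n}[e(w)]\le\delta_n(I)$. By Markov's
inequality, $e(w)\le\eta^2/2$ except with probability $2\delta_n(I)/\eta^2$. For
such $w$, an accurate run has
\[
 \hat p_i-\eta^2\ge q_i-e(w)-2\eta^2\ge x_i-3\eta^2\ge(1-\epsilon)x_i ,
\]
and so $E(w)\ge(1-\epsilon)\nu(w)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:converse}]
Let $\nu$ have an $(s,\hat s)$-gap, and pick $s'\in(s,\hat s)$ with $2^{s'}$
rational. Then $d(w)=2^{s'|w|}\nu(w)$ is a rational-valued $s'$-gale. By
\eqref{eq:support}, almost every $X$ has $d(X\restr n)\ge2^{(s'-s)n}$ for all
$n$. So $\nu(S^\infty(d))=1$.

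Suppose that infinitely-often one-way functions do not exist, and fix $k$.
Fact~\ref{fact:yao}, applied to the product of $f_{n,1},\dots,f_{n,2n}$, gives an
$I$ with $\delta_n(I)=O(n^{-k-1})$. Take $E$ from Lemma~\ref{lem:estimate} with
$\epsilon=1/2$, and set $M(w)=2^{s'|w|}E(w)$ and $c=1/2$. Then $M$ never errs
outside the support, and it errs on $w\sim\nu_n$ with probability
$O(n^{-k-1})$. This is at most $n^{-k}$ for large $n$, and on the finitely many
other lengths we let $M$ read $d$ from a table. So $d$ is polynomial-time
$\nu$-approximable, which contradicts the gap.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Sequences with the largest possible gap}

\begin{corollary}
\label{cor:gap}
If one-way functions exist, then almost every $X$ under the distribution of
Section~\ref{sec:construction} satisfies $\Kpoly(X)=\Kstrpoly(X)=0$ and
$\cdimp(X)=1$.
\end{corollary}

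\begin{proof}
The prefix $X\restr n$ is computable in a fixed polynomial time from $n$ and
$O(\sqrt n)$ seed bits, so both rates are $0$. An exact polynomial-time $s'$-gale
with $s'<1$ is $\nu$-approximable, and it is an $s''$-supergale for every
$s''\ge s'$. By Lemma~\ref{lem:forward} its success set is null. There are only
countably many such gales, so almost surely none succeeds on $X$. Finally,
$\cdimp(X)\le1$ for every sequence, as the gales $2^{(s'-1)|w|}$ with $s'>1$ and
$2^{s'}$ rational show.
\end{proof}

\section{Remarks on dimension gaps and ordinary one-way functions}
\label{sec:equivalence}

If we assume only that one-way functions do not exist, the inverter may fail at
most lengths, and we can no longer approximate $2^{s'|w|}\nu(w)$. This is the
obstacle noted in \cite[Section 10]{NPSS}. We avoid it by defining the supergale
from the estimator $E$ itself. It can then be approximated whether or not $E$ is
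correct, and within one polynomial time bound for all $k$.

\begin{theorem}
\label{thm:equivalence}
Let $0<s<\hat s\le1$. A distribution with an $(s,\hat s)$-gap exists if and only
if one-way functions exist. This remains true if Definition~\ref{def:approx}
requires one polynomial time bound for all $k$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:forward} gives one direction. For the other, suppose that one-way
functions do not exist, and let $\nu$ be polynomial-time samplable from at most
$sn$ bits. Choose $s'\in(s,\hat s)$ with $2^{s'}$ rational, and a rational
$\epsilon\in(0,1)$ such that $\gamma=-2\log(1-\epsilon)<s'-s$.

Apply Fact~\ref{fact:yao} with $k=9$ to the product $F_m$ of all $f_{n,i}$ with
$n\le m^3$. To invert $f_{n,i}$, let $I$ try each $m$ with $m\le n\le m^3$ and
keep any correct answer. Then there are infinitely many \emph{good} $m$, for which
$\delta_n(I)\le2n^{-2}$ throughout $m\le n\le m^3$. Take $E$ from
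Lemma~\ref{lem:estimate}.

\medskip\noindent
\textbf{The supergale.} For a nonempty string $v$, let $v'$ be $v$ with its last
bit flipped. Run $E$ once on each, and set, with $0/0=0$,
\[
 \beta(v)=\epsilon2^{-|v|}+(1-\epsilon)\frac{E(v)}{E(v)+E(v')},\qquad
 L(w)=\sum_{j=1}^{|w|}\Ex\bigl[-\log\beta(w\restr j)\bigr].
\]
The expectation is over the coins of $E$. Note that
$0\le-\log\beta(v)\le|v|+\log(1/\epsilon)$ in every run. Since
$\Ex\beta(w0)+\Ex\beta(w1)\le1$, Jensen's inequality gives
$2^{-L(w0)}+2^{-L(w1)}\le2^{-L(w)}$. So, writing $n=|w|$,
\[
 d_0(w)=2^{s'n}\bigl(2^{-L(w)}+2^{-n}\bigr)
\]
is an $s'$-supergale. Choose a rational $d(w)$ with
$1+\frac1{n+2}\le d(w)/d_0(w)\le1+\frac1{n+1}$. Then $d$ is an $s'$-supergale
too.

\medskip\noindent
\textbf{Approximation.} The number $L(w)$ is the mean of a random variable with
values in $[0,O(n^2)]$. Let $\hat L$ be the ceiling of the average of $O(n^5)$
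independent samples. It can be computed exactly, by comparing a product of
rationals with powers of $2$. By Hoeffding's inequality, $|\hat L-L(w)|\le2$
except with probability $2^{-n}$. When this bound holds,
\[
 M(w)=\tfrac14\,2^{s'n}\bigl(2^{-\hat L}+2^{-n}\bigr)\in[d(w)/32,\ d(w)].
\]
If $\nu(w)=0$, then $\beta(w)=\epsilon2^{-n}$ in every run. Both $L(w)$ and
$\hat L$ are then at least $n$, so $M(w)$ lies in this interval with certainty.
Thus the one machine $M$, corrected on finitely many lengths, satisfies
Definition~\ref{def:approx} for each $k$.

\medskip\noindent
\textbf{Success.} Let $m$ be large and good, let $m<n\le m^3$, and let
$v=X\restr n$ with $X\sim\nu$. By Lemma~\ref{lem:estimate}, except with
probability $O(n^{-2})$ we have $E(v)\ge(1-\epsilon)\nu(v)$ and
$E(v)+E(v')\le\nu(X\restr(n-1))$. Averaging over $X$ and the coins,
\[
 \Ex\bigl[-\log\beta(X\restr n)\bigr]\le
 \Ex\Bigl[\log\frac{\nu(X\restr(n-1))}{\nu(X\restr n)}\Bigr]+\gamma+O(1/n).
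\]
Sum over these $n$. The logarithms telescope to at most $sm^3$ by
\eqref{eq:support}, and the lengths $n\le m$ contribute $O(m^2)$ to $L$. Hence
$\Ex[L(X\restr m^3)]\le(s+\gamma)m^3+O(m^2)$ for infinitely many $m$. By Fatou's
lemma,
\[
 \Ex\Bigl[\liminf_{n\to\infty}L(X\restr n)/n\Bigr]\le s+\gamma<s' .
\]
So with positive probability the lower limit is less than $s'$, and then
$d(X\restr n)\ge2^{s'n-L(X\restr n)}$ is unbounded. Therefore $\nu$ has no
$(s,\hat s)$-gap.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Gol} O.~Goldreich. \emph{Foundations of Cryptography, Volume 1: Basic
Tools}. Cambridge University Press, 2001.

\bibitem{HILL} J.~H{\aa}stad, R.~Impagliazzo, L.~A.~Levin and M.~Luby. A
pseudorandom generator from any one-way function. \emph{SIAM J. Comput.} 28(4),
1999.

\bibitem{Hit} J.~M.~Hitchcock. Fractal dimension and logarithmic loss
unpredictability. \emph{Theoret. Comput. Sci.} 304, 2003.

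\bibitem{HSS} J.~M.~Hitchcock, A.~Sekoni and H.~Shafei. Counting martingales for
measure and dimension in complexity classes. arXiv:2508.07619, 2025.

\bibitem{HV} J.~M.~Hitchcock and N.~V.~Vinodchandran. Dimension, entropy rates,
and compression. \emph{J. Comput. System Sci.} 72(4), 2006.

\bibitem{IRS} R.~Ilango, H.~Ren and R.~Santhanam. Robustness of average-case
meta-complexity via pseudorandomness. \emph{STOC}, 2022.

\bibitem{ILevin} R.~Impagliazzo and L.~A.~Levin. No better ways to generate hard
NP instances than picking uniformly at random. \emph{FOCS}, 1990.

\bibitem{ILuby} R.~Impagliazzo and M.~Luby. One-way functions are essential for
complexity based cryptography. \emph{FOCS}, 1989.

\bibitem{Lutz} J.~H.~Lutz. Dimension in complexity classes. \emph{SIAM J.
Comput.} 32(5), 2003.

\bibitem{MMP} N.~Mazor, A.~Morgan and R.~Pass. Language modeling is monotone
compression. arXiv:2610.11031, 2026.

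\bibitem{NPSS} S.~Nandakumar, S.~Pulari, Akhil~S and S.~Sarma. One-way functions
and polynomial time dimension. arXiv:2411.02392; ECCC TR25-028. Conference
version in \emph{APPROX/RANDOM} 2026, LIPIcs, article 44.

\bibitem{NST} S.~Nandakumar, Akhil~S and C.~S.~Tiwari. Resource bounded
Ku\v{c}era--G\'acs theorems. arXiv:2605.21546, 2026.

\bibitem{RSC} K.~W.~Regan, D.~Sivakumar and J.-Y.~Cai. Pseudorandom generators,
measure theory, and natural proofs. \emph{FOCS}, 1995.

\bibitem{Sto} L.~Stockmeyer. The complexity of approximate counting.
\emph{STOC}, 1983.

\bibitem{Stull} D.~M.~Stull. Resource bounded randomness and its applications. In
\emph{Algorithmic Randomness: Progress and Prospects}. Cambridge University
Press, 2020.

\bibitem{Yao} A.~C.~Yao. Theory and applications of trapdoor functions.
\emph{FOCS}, 1982.

\end{thebibliography}

\end{document}
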